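\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\SD}{\mathbb S_D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Om}{\Omega}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\lan}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp local estimates for Cauchy--Szeg\H o projections]{Sharp local estimates for Cauchy--Szeg\H o projections in Siegel domains and bounded symmetric domains}
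\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cauchy--Szeg\H o projection of an irreducible bounded symmetric domain of rank at least two, of tube type or not, maps $L^p$ into $L^q$ only when $q\le 2\le p$. More precisely, the projection of a continuous function can be as large in distribution as any prescribed $L^2$ function. This refinement also applies to the cone multiplier. Both facts come from a local theorem for Siegel domains over curved cones. For semialgebraic cones we obtain a dichotomy: either this theorem applies, or the cone is polyhedral and the projection is bounded on $L^p$ for all $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$ and $m\ge0$. Let $\Om\subset\R^n$ be an open convex cone whose closure contains no line, and let
\[
\Om^*=\big\{\xi\in\R^n:\ \lan\xi x>0\ \text{ for all } x\in\overline\Om\setminus\{0\}\big\}.
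\]
Let $\Phi=(\Phi_1,\dots,\Phi_n):\C^m\times\C^m\to\C^n$ be a Hermitian map with $\Phi(\zeta):=\Phi(\zeta,\zeta)\in\overline\Om\setminus\{0\}$ for $\zeta\ne0$. These data define the \emph{Siegel domain}
\[
\cT=\big\{(\zeta,z)\in\C^m\times\C^n:\ \im z-\Phi(\zeta)\in\Om\big\}.
\]
Its Shilov boundary $\{(\zeta,x+i\Phi(\zeta))\}$ is identified with the group $\cN=\C^m\times\R^n$, with Lebesgue measure and the product
\[
(\zeta,x)\cdot(\zeta',x')=\big(\zeta+\zeta',\,x+x'+2\im\Phi(\zeta,\zeta')\big).
\]
The \emph{Cauchy--Szeg\H o projection} $S$ is the orthogonal projection of $L^2(\cN)$ onto the boundary values of $H^2(\cT)$. To write it down, associate with a positive definite Hermitian form $A$ on $\C^m$ the orthogonal (Fock) projection $P[A]$ of $L^2(\C^m)$ with kernel
\begin{equation}\label{fock}
\det(4A)\,\exp\big(-2\pi A(\zeta-\zeta')+4\pi i\im A(\zeta,\zeta')\big).
\end{equation}
With $\Phi_\xi=\sum_i\xi_i\Phi_i$ and $\widehat f(\zeta,\xi)=\int f(\zeta,x)e^{-2\pi i\lan\xi x}dx$, Gindikin's formula for the Szeg\H o kernel \cite{Gi,KS} reads
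\begin{equation}\label{S}
\widehat{Sf}(\cdot,\xi)=\one_{\Om^*}(\xi)\,P[\Phi_\xi]\,\widehat f(\cdot,\xi).
\end{equation}
If $m=0$, then $\cT$ is a tube and $S$ is the cone multiplier with symbol $\one_{\Om^*}$.

We study the local size of $Sf$, and in particular the inequalities
\begin{equation}\label{pq}
\|Sf\|_{L^q(U)}\le C\,\|f\|_{L^p(U)},\qquad f\in C_c^\infty(U),
\end{equation}
where $U\subset\cN$ is a non-empty bounded open set. They follow from the $L^2$ bound if $q\le2\le p$. For tubes over light-cones, B\'ekoll\'e and Bonami \cite{BB} excluded part of the remaining range and asked about the rest. Ballesta Yag\"ue and Garrig\'os \cite{BG} excluded all of it, for $p,q\geq1$, when $m=0$ and $\Om$ is an irreducible symmetric cone of rank at least two. To our knowledge this is the best previous result. It does not cover $m>0$, where $S$ is a convolution on a non-commutative group. It also leaves room for gains over $L^2$ that are smaller than a power, for instance logarithmic ones.

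We settle both points, and we need no symmetry of the cone. Call $\Om$ \emph{curved} if there are $C^1$ curves $\lambda_t\in\overline{\Om^*}$ and $\be_t\in\overline\Om$, defined on an open interval, such that
\begin{equation}\label{curved}
|\be_t|=1,\qquad \dot\be_t\neq0,\qquad \{x\in\overline\Om:\lan{\lambda_t}x=0\}=[0,\infty)\,\be_t .
\end{equation}
For a light-cone one may take $\be_t=2^{-1/2}(1,\cos t,\sin t,0,\dots)$ and $\lambda_t=(1,-\cos t,-\sin t,0,\dots)$. We write $F^*(t)=\inf\{s\geq 0:|\{|F|>s\}|\le t\}$ for the decreasing rearrangement of $F$.

\begin{theorem}\label{th1}
Let $\Om$ be curved, let $\Phi$ be any map as above, and let $U\subset\cN$ be a non-empty bounded open set. There are $C,c,t_0>0$ such that, for every non-increasing $h\ge0$ in $L^2(0,t_0)$, the following hold.
\begin{enumerate}
\item[(a)] There is $f\in C_c(U)$ with
\[
\|f\|_\infty\le C\|h\|_2\qquad\text{and}\qquad(\one_U\,Sf)^*(t)\ge h(t),\quad 0<t<t_0.
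\]
\item[(b)] There is $g$ vanishing outside $U$, with $|g|$ equimeasurable with $h$, such that
\[
\big|\{y\in U:\ |Sg(y)|\ge c\,\|h\|_2\}\big|\ge c .
\]
\end{enumerate}
In particular, for $0<p,q\le\infty$, the inequality \eqref{pq} holds if and only if $q\le2\le p$.
\end{theorem}

Part (a) is optimal, because $Sf$ always belongs to $L^2$. As an example, take $h(t)=(t\log\frac1t)^{-1/2}(\log\log\frac1t)^{-1}$ near $0$. We get one continuous $f$ for which $Sf$ lies locally in no space $L^2(\log L)^\e$ with $\e>0$, and in no Lorentz space $L^{2,r}$ with $r<2$. This appears to be new even for the light-cone multiplier in $\R^3$.

Some hypothesis on $\Om$ is necessary. Among semialgebraic cones, which include the symmetric ones, \eqref{curved} is exactly the right condition.

\begin{theorem}\label{th2}
Let $\Om$ be semialgebraic and let $\Phi$ be any map as above.
\begin{enumerate}
\item[(i)] If $\Om$ is polyhedral, then $S$ is bounded on $L^p(\cN)$ for all $1<p<\infty$.
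\item[(ii)] Otherwise $\Om$ is curved, and Theorem \ref{th1} applies.
\end{enumerate}
\end{theorem}

For $m=0$, part (i) follows from the theorem of M.~Riesz. For a class of quadrics with $m>0$ it is due to Nagel, Ricci and Stein \cite{NRS}. We include a short proof for general $\Phi$ to complete the dichotomy. See \cite{FGWW} for recent work on polyhedral cones, and \cite[\S5]{CP} for the related projections with compact convex spectrum.

Our main motivation is the Cauchy--Szeg\H o projection $\SD$ of a bounded symmetric domain $D$, which acts on the Shilov boundary $\Sigma$. For a ball, and hence for a product of balls, $\SD$ is bounded on $L^p(\Sigma)$ for $1<p<\infty$ \cite{KV}. The negative results of \cite{BB,BG} concern domains of tube type. For the other irreducible domains of higher rank, \cite[\S4.1]{BG} records that even the $L^p\to L^p$ problem is open for $p\neq2$. These domains are the unit balls of $k\times l$ matrices with $2\le k<l$, those of skew-symmetric matrices of odd order at least $5$, and the exceptional domain in $\C^{16}$. The next result covers all of them.

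\begin{corollary}\label{cor1}
Let $D$ be a bounded symmetric domain that is not a product of balls. Then {\rm(a)} and {\rm(b)} hold for $\SD$ on every non-empty open set $U\subset\Sigma$. Consequently, for $0<p,q\le\infty$, $\SD$ is bounded from $L^p(\Sigma)$ to $L^q(\Sigma)$ if and only if
\[
q\le 2\le p.
\]
If $X,Y$ are rearrangement invariant Banach function spaces on $\Sigma$, then an estimate $\|\SD g\|_Y\le C\|g\|_X$ holds for all $g\in L^\infty(\Sigma)$ if and only if $X\subset L^2\subset Y$.
\end{corollary}

As in \cite{BG}, the argument descends from Fefferman's proof for the ball multiplier and from Meyer's lemma in \cite{Fef}. When $m>0$, the limits of $S$ at the boundary of $\Om^*$ need not be directional Hilbert transforms. They involve Szeg\H o projections along Heisenberg subgroups of $\cN$. A related passage to boundary faces underlies Upmeier's work on Toeplitz algebras \cite{Up}. Our main geometric step is a map from $\cN$ to a cylinder that sends cosets of these subgroups to nearly straight lines, so that a planar Besicovitch set can be pulled back to $\cN$.

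To reach $L^2$ exactly we use Keich's optimal Besicovitch set \cite{Ke} and C\'ordoba's $L^2$ estimate \cite{Co}. For other quantitative forms of Fefferman's argument, on the $L^p$ scale, see \cite{ADHPR,dlS}. The form of statement (a), and the use of random signs followed by truncation, are modelled on the theorem of de Leeuw, Kahane and Katznelson on Fourier coefficients of continuous functions \cite{dLKK}.

Theorem \ref{th1} is proved in \S\ref{S2} and Theorem \ref{th2} in \S\ref{S3}. In \S\ref{S4} we pass to bounded domains, prove Corollary \ref{cor1}, and draw two consequences for Hardy spaces.

\section{Proof of Theorem \ref{th1}}\label{S2}

Throughout this section $\Om$ is curved. The operator $S$ commutes with the left translations $\tau_zf(y)=f(z^{-1}y)$, $z\in\cN$. It also commutes with composition by the automorphisms
\[
\delta_a(\zeta,x)=\big(a^{\frac1{2(m+n)}}\zeta,\ a^{\frac1{m+n}}x\big),\qquad a>0,
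\]
which multiply measures by $a$. Most of the work goes into the following statement, which says that Chebyshev's inequality is sharp for $S$ at every height.

\begin{proposition}\label{P}
There are $c_0>0$ and an open Euclidean ball $B\subset\cN$ centred at $0$ such that, for every $\Lambda\ge1$, some $F\in C_c(B)$ with $\|F\|_\infty\le1$ satisfies
\[
\big|\{y\in B:\ |SF(y)|>\Lambda\}\big|\ge c_0\Lambda^{-2}.
\]
\end{proposition}

\subsection{A curve of Heisenberg subgroups}
The form $\Phi_{\lambda_t}$ is positive semidefinite. Its null space
\[
W_t=\{\zeta:\Phi_{\lambda_t}(\zeta)=0\}=\{\zeta:\Phi_{\lambda_t}(\zeta,\cdot)=0\}
\]
has constant dimension $b\ge0$ near any point where the rank of $\Phi_{\lambda_t}$ is maximal. We take such a point as $t=0$ and shrink the interval, so that $W_t$ has a basis of class $C^1$ in $t$.

By \eqref{curved}, $\Phi(\zeta)$ is a positive multiple of $\be_t$ for $0\ne\zeta\in W_t$. Hence $\Phi=\Phi_{\be_t}\,\be_t$ on $W_t\times W_t$, and $\Phi_{\be_t}$ is positive definite there. The Gram--Schmidt process gives a $C^1$ family of complex linear maps $J_t:\C^b\to\C^m$, with range $W_t$, such that
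\begin{equation}\label{J}
\Phi(J_tw,J_tw')=(w\cdot\overline{w'})\,\be_t .
\end{equation}
Let $\HH=\C^b\times\R$ be the Heisenberg group (the real line if $b=0$), and embed it in $\cN$ by
\[
\iota_t(w,s)=(J_tw,\,s\,\be_t).
\]

\begin{lemma}\label{Luv}
There are linearly independent real linear forms $u,v$ on $\C^m\times\R^n$ such that
\begin{enumerate}
\item[(i)] $u(z\cdot y)=u(z)+u(y)$ and $v(z\cdot y)=v(z)+v(y)$ for all $t$, $z\in\cN$ and $y\in\iota_t(\HH)$;
\item[(ii)] the form $\ell:=v\circ\iota_0$ on $\HH$ is non-zero, and $u\circ\iota_t=t\,\ell+o(t)$ as $t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\dot\be_0\perp\be_0$. If $b=0$, put $v(\zeta,x)=\lan{\be_0}x$ and $u(\zeta,x)=\lan{\dot\be_0}x/|\dot\be_0|^2$. Then (ii) holds with $\ell(s)=s$, and (i) holds because $(\zeta,x)\cdot(0,x')=(\zeta,x+x')$.

If $b>0$, fix a unit vector $w_0\in\C^b$. Differentiating \eqref{J} gives
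\[
2\re\Phi(\dot J_0w_0,J_0w_0)=\dot\be_0 .
\]
If $\dot J_0w_0$ were in $W_0$, the left side would be a multiple of $\be_0$. So $\dot J_0w_0\notin W_0$, and there is a real linear form $u$ on $\C^m$ that vanishes on $W_0$ but not at $\dot J_0w_0$. As $J_0$ is injective, there is a real linear form $v$ on $\C^m$ with $v\circ J_0=u\circ\dot J_0$. Regard $u,v$ as functions of $(\zeta,x)$ independent of $x$. They are then homomorphisms of $\cN$, which gives (i), and (ii) holds by construction.

In both cases $u\ne0$, $u\circ\iota_0=0$ and $v\circ\iota_0\ne0$. Thus $u$ and $v$ are independent.
\end{proof}

Let $S_\HH$ be the operator \eqref{S} for the cone $(0,\infty)$ and the form $w\cdot\overline{w'}$ on $\C^b$. Integrating \eqref{fock} over the frequency shows that, off the diagonal, $S_\HH$ has the kernel
\[
\frac{4^b\,b!}{(2\pi)^{b+1}}\Big(|w-w'|^2-i\big(s-s'+2\im w\cdot\overline{w'}\big)\Big)^{-b-1},
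\]
which is continuous and never zero. Take small non-negative bumps around a point where $\ell=5/2$ and a point where $\ell=1/2$. This gives $\alpha,\beta\in C_c^\infty(\HH)$ with unit $L^2$ norms and
\begin{equation}\label{ab}
|\ell-\tfrac52|<\tfrac18\ \text{ on }\supp\alpha,\qquad |\ell-\tfrac12|<\tfrac18\ \text{ on }\supp\beta,\qquad \kappa:=\tfrac12|\lan{S_\HH\alpha}\beta|>0 .
\end{equation}
These functions are fixed from now on.

\subsection{A Meyer type lemma}
We next show that the interaction between $\alpha$ and $\beta$ can be reproduced by $S$ arbitrarily close to each subgroup $\iota_t(\HH)$.

\begin{lemma}\label{Lmeyer}
For every $t$ and every $\rho>0$ there are $f,g\in C_c^\infty(\cN)$, supported in the Euclidean $\rho$-neighbourhoods of $\iota_t(\supp\alpha)$ and $\iota_t(\supp\beta)$ respectively, such that
\[
\|f\|_2=\|g\|_2=1\qquad\text{and}\qquad\lan{Sf}g\ge\kappa .
\]
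\end{lemma}

\begin{proof}
We omit the index $t$. Choose a complex linear map $\widetilde J$ from $\C^{m-b}$ onto a complement of $W$ with $\Phi_\lambda(\widetilde J\tilde w)=|\tilde w|^2$. For $R\geq1$ put
\[
G_R(w,\tilde w)=Jw+R^{-1/2}\widetilde J\tilde w,\qquad
V_R\varphi(\zeta,x)=|{\det}_\C G_R|^{-1}\,e^{2\pi iR\lan\lambda x}\,\varphi(G_R^{-1}\zeta,x).
\]
The operator $V_R$ is unitary. For $\varphi,\psi\in C_c^\infty(\C^m\times\R^n)$, formula \eqref{S} and a change of variables in \eqref{fock} give
\begin{equation}\label{conj}
\lan{SV_R\varphi}{V_R\psi}=\int_{\R^n}\one_{\Om^*}(R\lambda+\xi)\,\big\langle P[A_{R,\xi}]\widehat\varphi(\cdot,\xi),\widehat\psi(\cdot,\xi)\big\rangle\,d\xi,
\end{equation}
where $A_{R,\xi}=\Phi_{R\lambda+\xi}\circ G_R$. Since $W$ is the null space of $\Phi_\lambda$, we see from \eqref{J} that
\[
A_{R,\xi}(w,\tilde w)=|\tilde w|^2+\Phi_\xi\big(Jw+R^{-1/2}\widetilde J\tilde w\big)\longrightarrow|\tilde w|^2+\lan\xi\be|w|^2\qquad(R\to\infty).
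\]

If $\lan\xi\be\le0$, then $R\lambda+\xi\notin\Om^*$ for all $R$. If $\lan\xi\be>0$, consider the compact set of unit vectors of $\overline\Om$. On it $\xi$ is positive in a neighbourhood of $\be$, while $\lambda$ is non-negative everywhere and has a positive lower bound outside that neighbourhood. So $R\lambda+\xi\in\Om^*$ for large $R$.

The kernel \eqref{fock} depends continuously on $A$, uniformly on compact sets, and the integrand in \eqref{conj} is at most $\|\widehat\varphi(\cdot,\xi)\|_2\|\widehat\psi(\cdot,\xi)\|_2$ in modulus. By dominated convergence, \eqref{conj} tends to
\begin{equation}\label{lim}
\int_{\lan\xi\be>0}\Big\langle\Big(P\big[\lan\xi\be|w|^2\big]\otimes P\big[|\tilde w|^2\big]\Big)\widehat\varphi(\cdot,\xi),\ \widehat\psi(\cdot,\xi)\Big\rangle\,d\xi .
\end{equation}

Since $P[|\tilde w|^2]$ is a non-zero orthogonal projection, there is $\chi\in C_c^\infty(\C^{m-b})$ with $\|\chi\|_2=1$ and $\lan{P[|\tilde w|^2]\chi}\chi>1/2$. (If $m=b$, take $\chi=1$.) Write $x=s\be+x'$ with $x'\perp\be$. Pick $\vartheta\in C_c^\infty(\be^\perp)$ supported in $\{|x'|<\rho/2\}$ with $\|\vartheta\|_2=1$, and set
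\[
\varphi=\alpha(w,s)\chi(\tilde w)\vartheta(x'),\qquad\psi=\beta(w,s)\chi(\tilde w)\vartheta(x').
\]
Then \eqref{lim} equals $\lan{S_\HH\alpha}\beta\,\lan{P[|\tilde w|^2]\chi}\chi$, whose modulus exceeds $\kappa$. For large $R$, the functions $f=V_R\varphi$ and $g=V_R\psi$ have the required supports and satisfy $|\lan{Sf}g|\ge\kappa$. Finally, multiply $g$ by a constant of modulus one.
\end{proof}

\subsection{The planar construction}
Let $k\ge1$ and $N=2^k$. For $\e\in\{0,1\}^k$ consider the affine function
\[
L_\e(v)=\sum_{i=1}^k\e_i2^{-i}\Big(v-\frac ik\Big),\qquad\text{of slope}\quad s_\e=\sum_{i=1}^k\e_i2^{-i}\in[0,1).
\]
Let $T_\e$ and $\widetilde T_\e$ be the parts of the strip $\{(v,u)\in\R^2:|u-L_\e(v)|<\frac1{2N}\}$ where $0<v<1$ and $2<v<3$, respectively. The next lemma is known \cite{Ke,Co}. We prove it because we need the three properties for one family.

\begin{lemma}\label{Lkeich}
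The sets $\widetilde T_\e$ are pairwise disjoint, and
\[
\Big|\bigcup_\e T_\e\Big|\le\frac5k,\qquad\int_{\R^2}\Big(\sum_\e\one_{T_\e}\Big)^2\le3k .
\]
\end{lemma}

\begin{proof}
For $v>2$, the numbers $d_i=2^{-i}(v-i/k)$ satisfy $d_i\ge2d_{i+1}$ and $d_k\ge1/N$. Hence $d_i-\sum_{l>i}d_l\ge1/N$ for each $i$. It follows that $|L_\e(v)-L_{\e'}(v)|\ge1/N$ for $\e\ne\e'$.

Now let $(l-1)/k\le v\le l/k$ with $1\le l\le k$. The sum of the first $l$ terms of $L_\e(v)$ takes at most $2^l$ values. The remaining terms are non-positive, and their sum has modulus at most $\sum_{i>l}2^{-i}(i-l+1)/k\le3\cdot2^{-l}/k$. So the section of $\bigcup T_\e$ at $v$ has length at most $3/k+2^{l-k}$. Integration in $v$ gives the bound $5/k$.

Finally, $|T_\e|=1/N$, and $|T_\e\cap T_{\e'}|\le N^{-2}|s_\e-s_{\e'}|^{-1}$ for $\e\neq\e'$. The slopes are $0,\frac1N,\dots,\frac{N-1}N$, so the integral is at most $1+2\sum_{j=1}^{N-1}j^{-1}\le3k$.
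\end{proof}

\subsection{Proof of Proposition \ref{P}}
In this subsection the constants do not depend on $k$.

\smallskip
\emph{Step 1: lifting the strips to $\cN$.} Complete the forms of Lemma \ref{Luv} to real linear coordinates $(v,u,y'')$, and let
\[
Q=\{|v|<\tfrac14,\ |u|<4,\ |y''|<1\}.
\]
Fix $0<t_1\le1$ in the parameter interval. Fix an open ball $B$, centred at $0$, that contains $z\cdot y$ whenever $z\in\overline Q$ and $y$ is within distance $1$ of $\iota_t(\supp\alpha\cup\supp\beta)$ for some $t\in[0,t_1]$.

The sets $T_\e,\widetilde T_\e$ lie in $\R\times(-4,4)$, so we may view them as open subsets of the cylinder $\mathcal C=\R\times(\R/8\Z)$. For $0<\eta\le t_1$ with $1/\eta$ an integer, define
\[
\Pi:\cN\to\mathcal C,\qquad\Pi(y)=\big(v(y),\ u(y)/\eta\bmod8\big),
\]
\[
Q_\e=\Big\{z\in Q:\ \dist\big(u(z)/\eta-L_\e(v(z)),\,8\Z\big)<\tfrac1{4N}\Big\}.
\]
Integrating first in $u$ and using periodicity, we get
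\begin{equation}\label{per}
|Q_\e|=\frac{|Q|}{16N},\qquad\int_BH\circ\Pi\le C\int_{\mathcal C}H\quad\text{for all measurable }H\ge0,
\end{equation}
with $C$ independent of $\eta$.

Let $z\in\overline{Q_\e}$, $\omega\in\supp\alpha\cup\supp\beta$, $t=\eta s_\e$ and $y=z\cdot\iota_t\omega$. By Lemma \ref{Luv}(i), we have $v(y)=v(z)+v(\iota_t\omega)$ and
\[
\frac{u(y)}\eta-L_\e(v(y))=\Big[\frac{u(z)}\eta-L_\e(v(z))\Big]+\Big[\frac{u(\iota_t\omega)}\eta-s_\e\,v(\iota_t\omega)\Big].
\]
By Lemma \ref{Luv}(ii), as $\eta\to0$ the second bracket tends to $0$ and $v(\iota_t\omega)\to\ell(\omega)$, uniformly in $\e$ and $\omega$. Fix $\eta=\eta(k)$ so small that the second bracket has modulus less than $\frac1{8N}$ and $|v(\iota_t\omega)-\ell(\omega)|<\frac1{16}$. In view of \eqref{ab},
\[
\overline{Q_\e}\cdot\iota_{\eta s_\e}(\supp\alpha)\subset\Pi^{-1}(\widetilde T_\e),\qquad
\overline{Q_\e}\cdot\iota_{\eta s_\e}(\supp\beta)\subset\Pi^{-1}(T_\e).
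\]
The sets on the left are compact and those on the right are open. Hence Lemma \ref{Lmeyer}, with $t=\eta s_\e$ and $\rho\le1$ small enough, gives $f_\e,g_\e\in C_c^\infty(\cN)$ with unit $L^2$ norms and $\lan{Sf_\e}{g_\e}\ge\kappa$, such that
\begin{equation}\label{supports}
\supp\tau_zf_\e\subset B\cap\Pi^{-1}(\widetilde T_\e),\qquad\supp\tau_zg_\e\subset B\cap\Pi^{-1}(T_\e)\qquad(z\in Q_\e).
\end{equation}

\smallskip
\emph{Step 2: a random sum.} Choose $\e$ uniformly in $\{0,1\}^k$, then $z$ uniformly in $Q_\e$, and put $\varphi=\tau_zf_\e$ and $\psi=\tau_zg_\e$. By left invariance, $\lan{S\varphi}\psi\ge\kappa$ always. For fixed $y$ the map $z\mapsto z^{-1}y$ preserves measure. So \eqref{per}, \eqref{supports} and the disjointness of the $\widetilde T_\e$ give
\[
\EE|\varphi(y)|^2=\frac{16}{|Q|}\sum_\e\int_{Q_\e}|f_\e(z^{-1}y)|^2dz\le\frac{16}{|Q|}\one_B(y)\sum_\e\one_{\widetilde T_\e}(\Pi y)\le\frac{16}{|Q|}\one_B(y).
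\]
In the same way,
\[
\EE|\psi(y)|^2\le\frac{16}{|Q|}\one_B(y)\sum_\e\one_{T_\e}(\Pi y).
\]
Take independent copies $(\varphi_i,\psi_i)$, $1\le i\le\nu$, of the pair $(\varphi,\psi)$, and independent random signs $r_i$. Let
\[
f=\nu^{-1/2}\sum_ir_i\varphi_i,\qquad g=\nu^{-1/2}\sum_ir_i\psi_i .
\]
Then $\EE\lan{Sf}g\ge\kappa$. Averaging first over the signs,
\[
\EE|f(y)|^4\le\frac3{\nu^2}\,\EE\Big(\sum_i|\varphi_i(y)|^2\Big)^2\le3\big(\EE|\varphi(y)|^2\big)^2+\frac3\nu\,\EE|\varphi(y)|^4,
\]
and likewise for $g$. There are finitely many $f_\e,g_\e$, and all are in $L^4$. If $\nu$ is large, Lemma \ref{Lkeich} and \eqref{per} therefore yield
\[
\EE\big[1+\|f\|_4^4+k^{-1}\|g\|_4^4\big]\le C_1 .
\]
With $c_1=\kappa/C_1$, some realization thus satisfies
\[
\re\lan{Sf}g\ge c_1\big(1+\|f\|_4^4+k^{-1}\|g\|_4^4\big)\ge c_1k^{-1/4}\|f\|_4\|g\|_4 .
\]
In particular $f,g\ne0$. Moreover $f\in C_c(B)$, and $g$ vanishes outside the set
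\[
E=B\cap\Pi^{-1}\Big(\bigcup_\e T_\e\Big),\qquad\text{for which}\quad|E|\le C_2/k .
\]
After normalizing $f$, H\"older's inequality gives
\[
\|f\|_4=1,\qquad\|Sf\|_{L^{4/3}(E)}\ge c_1k^{-1/4}.
\]

\smallskip
\emph{Step 3: truncation.} Let $K=2C_2^{1/4}/c_1$ and $F=f/\max(K,|f|)$. Then $F\in C_c(B)$ and $|F|\le1$. Since $\|f-KF\|_2^2\le\int_{|f|>K}|f|^2\le K^{-2}$, we have
\[
\|S(f-KF)\|_{L^{4/3}(E)}\le|E|^{1/4}K^{-1}\le\tfrac12c_1k^{-1/4}.
\]
Hence $\|SF\|_{L^{4/3}(E)}\ge c_2k^{-1/4}$, with $c_2=c_1/(2K)$. For $\theta>0$ let $Z=\{y\in E:|SF(y)|>\theta\sqrt k\}$. Splitting $E$ into $E\setminus Z$ and $Z$,
\[
c_2k^{-1/4}\le\theta\sqrt k\,|E|^{3/4}+|Z|^{1/4}\|SF\|_2\le\theta\,C_2^{3/4}k^{-1/4}+|Z|^{1/4}|B|^{1/2}.
\]
Fix $\theta\le1$ with $\theta C_2^{3/4}\le c_2/2$. Then $|Z|\ge c_3/k$ for a constant $c_3>0$. Given $\Lambda\ge1$, the choice $k=\lceil\Lambda^2/\theta^2\rceil\le2\Lambda^2/\theta^2$ proves the proposition. \qed

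\subsection{Superposition of all heights}
We now place dilated copies of these functions on disjoint sets. A random choice of their positions keeps their projections from cancelling one another.

\begin{lemma}\label{Lsum}
Let $U\subset\cN$ be a non-empty bounded open set. There are $\e_0>0$ and $j_0\ge1$ with the following property. If $\mu_j\ge0$ and $\sum_{j\ge j_0}4^j\mu_j\le\e_0$, then some $f\in C_c(U)$ with $\|f\|_\infty\le1$ satisfies
\[
\big|\{y\in U:\ |Sf(y)|>2^j\}\big|>\mu_j\qquad\text{for all }j\ge j_0 .
\]
\end{lemma}

\begin{proof}
We may assume $0\in U$. Write $B^l$ for the $l$-fold product set $B\cdots B$, and note that $B^{-1}=B$ and that $\delta_aB^l$ increases with $a$. Fix $a>0$ such that the closure of $\delta_aB^3$ lies in $U$. Choose $\e_0$ and $j_0$ with
\begin{equation}\label{small}
\big(2^{1-j_0}+16\e_0/c_0\big)|B^4|<a|B|,\qquad2^{2-j_0}|U|<|B| .
\end{equation}
Given $(\mu_j)$, choose $\theta_j\in(0,1]$ tending to $0$ so slowly that $\sum4^j\mu_j\theta_j^{-2}\le2\e_0$. Put
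\[
\Lambda_j=2^{j+1}/\theta_j,\qquad a_j=2^{-j}+2\Lambda_j^2\mu_j/c_0 .
\]
By \eqref{small}, $\sum_ja_j|B^4|<a|B|$, and in particular $a_j<a$. Take the function of Proposition \ref{P} for $\Lambda_j$, compose it with $\delta_{a_j}^{-1}$, and multiply it by $\theta_j$. We obtain $f_j\in C_c(\delta_{a_j}B)$ and a set $Z_j\subset\delta_{a_j}B$ with
\[
|f_j|\le\theta_j,\qquad|Sf_j|>2^{j+1}\ \text{ on }Z_j,\qquad|Z_j|\ge c_0a_j\Lambda_j^{-2}>2\mu_j .
\]

List the indices so that $a_j$ is non-increasing. In that order, choose $y_j\in\delta_aB$ outside the sets $y_i\cdot\delta_{a_i}B^4$ for all earlier indices $i$. This is possible because these sets have total measure less than $a|B|$. The sets $y_j\cdot\delta_{a_j}B^2$ are then pairwise disjoint and contained in $\delta_aB^3$.

Let $z_j$ be independent random points, with $z_j$ uniform in $y_j\cdot\delta_{a_j}B$, and let
\[
f=\sum_{j\ge j_0}\tau_{z_j}f_j .
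\]
The terms have disjoint supports and $\theta_j\to0$, so the series converges uniformly. Thus $f\in C_c(U)$ and $|f|\le1$.

The set $Y_j=\{|S(f-\tau_{z_j}f_j)|>2^j\}$ does not depend on $z_j$, and $|Y_j|\le4^{-j}|U|$ by the $L^2$ bound. Averaging over $z_j$ alone, and using the right invariance of the measure,
\[
\EE_{z_j}|z_jZ_j\cap Y_j|=\int_{Z_j}\EE_{z_j}\one_{Y_j}(z_jy)\,dy\le|Z_j|\,\frac{|Y_j|}{a_j|B|}\le2^{-j}\frac{|U|}{|B|}\,|Z_j| .
\]
So the event $|z_jZ_j\cap Y_j|>|Z_j|/2$ has probability at most $2^{1-j}|U|/|B|$. By \eqref{small}, there is a realization in which none of these events occurs. For it, $|Sf|>2^j$ on the set $z_jZ_j\setminus Y_j\subset U$, whose measure is at least $|Z_j|/2>\mu_j$.
\end{proof}

\subsection{End of the proof}\label{Send}
Let $t_0=4^{-j_0}\e_0/2$. To prove (a) we may assume, by homogeneity, that $\|h\|_2^2=\e_0/12$. Put $\mu_{j_0}=t_0$, and $\mu_j=|\{h>2^{j-1}\}|$ for $j>j_0$. Then
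\[
\sum_{j\ge j_0}4^j\mu_j\le\frac{\e_0}2+\frac{16}3\|h\|_2^2\le\e_0 .
\]
Let $f$ be given by Lemma \ref{Lsum}. For $0<t<t_0$, let $j\ge j_0$ be the least index with $h(t)\le2^j$. Then $\mu_j\ge t$: this is clear if $j=j_0$, and otherwise it follows from $h(t)>2^{j-1}$. Hence $(\one_USf)^*(t)\ge2^j\ge h(t)$. This proves (a) with $C=(12/\e_0)^{1/2}$.

The rest of the proof uses only (a) and the fact that $S$ is an orthogonal projection. Taking $h=1$ in (a) shows that $t_0\le|U|$. Let $h\ne0$, and let $f$ be as in (a). On a finite non-atomic measure space the Hardy--Littlewood rearrangement inequality is attained \cite[Ch.~2, Theorem 2.6]{BS}. So there is $g$ vanishing outside $U$, with $|g|$ equimeasurable with $h$, such that
\[
\|h\|_2^2\le\int_0^{t_0}(\one_USf)^*\,h\,dt=\lan{Sf}g=\lan f{Sg}\le C\|h\|_2\,\|Sg\|_{L^1(U)} .
\]
For $Z=\{y\in U:|Sg(y)|\ge\|h\|_2/(2C|U|)\}$ this gives
\[
\frac{\|h\|_2}{2C}\le\int_Z|Sg|\le|Z|^{1/2}\|h\|_2,
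\]
and (b) follows.

Finally, suppose \eqref{pq} holds. By bounded a.e.\ approximation and Fatou's lemma, it extends to all bounded functions vanishing outside $U$. If $q>2$, this contradicts (a) for any $h\in L^2\setminus L^q$. If $p<2$, apply (b) to $h=s^{-1/2}\one_{(0,s)}$. As $s\to0$ we have $\|g\|_p=s^{1/p-1/2}\to0$, while $\|Sg\|_{L^q(U)}$ stays bounded below. This completes the proof of Theorem \ref{th1}. \qed

\section{Semialgebraic cones: proof of Theorem \ref{th2}}\label{S3}

\subsection{Polyhedral cones}
Up to a null set, $\Om^*$ is a finite disjoint union of open simplicial cones $\Gamma$. It suffices to bound the operator $S_\Gamma$ obtained by replacing $\Om^*$ with $\Gamma$ in \eqref{S}. After a linear change of the variable $x$, we have $\Gamma=(0,\infty)^n$. Each $\Phi_i$ is then positive semidefinite, and $\sum_i\Phi_i$ is positive definite.

For $j\in\Z^n$, let $\Delta_j$ be the Fourier projection in $x$ onto $\prod_i[2^{j_i},2^{j_i+1})$. Fix $\chi\in C_c^\infty((\frac12,4)^n)$ equal to $1$ on $[1,2]^n$, and write $2^{-j}\xi=(2^{-j_i}\xi_i)_i$. By \eqref{fock} and \eqref{S},
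\[
\Delta_jS_\Gamma f(y)=\int_\cN\Delta_jf(yz^{-1})\,K_j(z)\,dz,
\]
where
\[
K_j(\zeta,x)=\int\chi(2^{-j}\xi)\det(4\Phi_\xi)\,e^{-2\pi\Phi_\xi(\zeta)}e^{2\pi i\lan\xi x}d\xi .
\]
Let $f\in L^2\cap L^p$. We apply the Littlewood--Paley theorem for dyadic rectangles \cite[Ch.~IV, \S5]{St} in the variable $x$, to both $f$ and $S_\Gamma f$. It then suffices to show that
\begin{equation}\label{vv}
\Big\|\Big(\sum_j|\Delta_jS_\Gamma f|^2\Big)^{1/2}\Big\|_p\le C_p\Big\|\Big(\sum_j|\Delta_jf|^2\Big)^{1/2}\Big\|_p .
\end{equation}
By splitting $\Z^n$ into $n!$ parts and permuting coordinates, we may restrict the sums to $j_1\ge\dots\ge j_n$.

Let $F_0=\C^m$, and let $F_i$ be the common null space of $\Phi_1,\dots,\Phi_i$, so that $F_n=\{0\}$. Write $\zeta=\sum_i\zeta_i$ with $\zeta_i\in E_i:=F_{i-1}\ominus F_i$. The form $\Phi_i$ depends only on the components with index at most $i$, and it is positive definite on $E_i$. Put $G_j\zeta=\sum_i2^{-j_i/2}\zeta_i$ and
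\[
\Psi_i(\zeta):=2^{j_i}\Phi_i(G_j\zeta)=\Phi_i\Big(\zeta_i+\sum_{l<i}\theta_{il}\zeta_l\Big),\qquad\theta_{il}=2^{(j_i-j_l)/2}\in[0,1].
\]
These forms are bounded uniformly in $j$. Their sum is positive definite for arbitrary $\theta_{il}\in[0,1]$: if $\zeta_i$ is the first non-zero component of $\zeta$, then $\Psi_i(\zeta)=\Phi_i(\zeta_i)>0$. By compactness, $\sum_i\Psi_i(\zeta)\ge c|\zeta|^2$ uniformly in $j$.

Let $X_1,\dots,X_d$, $d=2m+n$, be a real basis of $\C^m\times\R^n$ formed by real bases of the $E_i$, followed by the standard basis of $\R^n$. Put $r_a=2^{-j_i/2}$ if $X_a\in E_i$, and $r_a=2^{-j_i}$ if $X_a$ is the $i$-th basis vector of $\R^n$. Then
\[
\Big(\prod_ar_a\Big)K_j(G_j\zeta,2^{-j}x)=\int\chi(\xi)\det(4\Psi_\xi)\,e^{-2\pi\Psi_\xi(\zeta)}e^{2\pi i\lan\xi x}d\xi .
\]
Integration by parts bounds the right side by $C_L(1+|\zeta|+|x|)^{-L}$ for every $L$, uniformly in $j$.

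The map $\Theta(t)=(t_1X_1)\cdot(t_2X_2)\cdots(t_dX_d)$ is a diffeomorphism of $\R^d$ onto $\cN$ with constant Jacobian. Indeed,
\[
\Theta(t)=\sum_at_aX_a+(0,q(t)),\qquad q_i(t)=2\sum_{a<a'\le2m}t_at_{a'}\im\Phi_i(X_a,X_{a'}).
\]
In the variables $t_a/r_a$, $a\le 2m$, the quadratic form $2^{j_i}q_i$ has the uniformly bounded coefficients $2\im\Psi_i(X_a,X_{a'})$. So if $\Theta(t)=(G_j\zeta,2^{-j}x)$, then $|t_a|/r_a\le C(1+|\zeta|+|x|)^2$ for all $a$. Therefore
\[
|K_j(\Theta(t))|\le C\prod_{a=1}^dr_a^{-1}\big(1+|t_a|/r_a\big)^{-2}.
\]
Since $\Theta(t)^{-1}=(-t_dX_d)\cdots(-t_1X_1)$, integrating successively in $t_1,\dots,t_d$ gives
\[
|\Delta_jS_\Gamma f|\le C\,M_d\cdots M_1(\Delta_jf),\qquad M_aF(y)=\sup_{r>0}\frac1{2r}\int_{-r}^r|F(y\cdot tX_a)|\,dt .
\]
Each $M_a$ is the one-dimensional Hardy--Littlewood operator on the left cosets of $\R X_a$. By the Fefferman--Stein inequality \cite{FS} and Fubini's theorem, it is bounded on $L^p(\cN;\ell^2)$ for $1<p<\infty$. This proves \eqref{vv}, and hence part (i).

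\subsection{Non-polyhedral cones}
We may assume $n\ge2$. The set $\partial\Om^*$ is semialgebraic, so it is a finite union of connected analytic submanifolds \cite[\S2.9]{BCR}. It is also a Lipschitz hypersurface. Hence the pieces of dimension $n-1$, say $\mathcal M_1,\dots,\mathcal M_L$, have dense union in it.

Let $\lambda\in\mathcal M_l$. Since $\lambda\in\overline{\Om^*}\setminus\Om^*$, there is a non-zero $x\in\overline\Om$ with $\lan\lambda x=0$. For every such $x$, the function $\lan\cdot x$ on $\mathcal M_l$ has a minimum at $\lambda$, so $x$ is normal to $\mathcal M_l$ at $\lambda$. As $\overline\Om$ contains no line,
\[
\{x\in\overline\Om:\lan\lambda x=0\}=[0,\infty)\,\be(\lambda),
\]
where $\be(\lambda)$ is a unit normal. Its sign is determined by $\lan{\xi_0}{\be(\lambda)}>0$ for a fixed $\xi_0\in\Om^*$, so $\be$ is smooth on $\mathcal M_l$. If the differential of $\be$ is non-zero at some point of some $\mathcal M_l$, then a suitable short curve $\lambda_t$ through that point satisfies \eqref{curved} with $\be_t=\be(\lambda_t)$.

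Otherwise $\be$ equals a constant $\be^{(l)}$ on each $\mathcal M_l$. By density, $\partial\Om^*$ lies in the union of the hyperplanes orthogonal to the $\be^{(l)}$. Then $\Om^*$ is a non-empty, open and relatively closed subset of the convex set $\{\xi:\lan\xi{\be^{(l)}}>0,\ 1\le l\le L\}$, so the two sets coincide. Thus $\Om^*$ and $\Om$ are polyhedral. This proves part (ii). \qed

\section{Cauchy--Szeg\H o projections in bounded symmetric domains}\label{S4}

\subsection{The transfer principle}
Let $D$ be a bounded symmetric domain in its standard circular realization. Let $\sigma$ be the probability measure on $\Sigma$ that is invariant under the linear automorphisms of $D$. The operator $\SD$ is the orthogonal projection of $L^2(\Sigma,\sigma)$ onto the boundary values of $H^2(D)$. We use two classical facts, due to Kor\'anyi and Wolf \cite{KW} and to Kor\'anyi \cite{Ko}.

\begin{enumerate}
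\item The inverse Cayley transform is a biholomorphic map $\gamma:\cT\to D$, where $\cT$ is a Siegel domain over a symmetric cone $\Om$. The irreducible factors of $\Om$ correspond to those of $D$ and have the same ranks. The map $\gamma$ extends to a homeomorphism of $\cN$ onto a dense open subset of $\Sigma$ of full measure.
\item There is a continuous, nowhere vanishing function $\varrho$ on $\cN$ such that $g\mapsto\varrho\cdot(g\circ\gamma)$ is unitary from $L^2(\Sigma)$ onto $L^2(\cN)$ and carries $H^2(D)$ onto $H^2(\cT)$.
\end{enumerate}
It follows that, for $g\in L^2(\Sigma)$ and measurable $Z\subset\cN$,
\begin{equation}\label{transfer}
(\SD g)\circ\gamma=\varrho^{-1}S\big(\varrho\cdot(g\circ\gamma)\big),\qquad\sigma(\gamma(Z))=\int_Z|\varrho|^2 .
\end{equation}
The idea of localizing this identity to sets where $|\varrho|\approx1$ is the transfer principle of \cite{BB}, used there and in \cite{BG} for tube domains.

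\subsection{Proof of Corollary \ref{cor1}}
The irreducible domains of rank one are the balls, so $\Om$ has an irreducible factor of rank at least two. A symmetric cone is semialgebraic, being defined by the positivity of its principal minors. Its extreme rays are generated by the primitive idempotents of the associated Jordan algebra, and a simple algebra of rank at least two has infinitely many of these \cite[Ch.~IV]{FK}. So $\Om$ is not polyhedral, and it is curved by Theorem \ref{th2}(ii).

Given a non-empty open $U\subset\Sigma$, choose a non-empty bounded open $U'\subset\cN$ with $\gamma(U')\subset U$, and $A\ge1$ with $A^{-1}\le|\varrho|\le A$ on $U'$. For $f'\in C_c(U')$, let $f=(f'/\varrho)\circ\gamma^{-1}$, extended by zero. Then $f\in C_c(U)$, and \eqref{transfer} gives
\[
\|f\|_\infty\le A\|f'\|_\infty,\qquad(\one_U\SD f)^*(t)\ge A^{-1}(\one_{U'}Sf')^*(A^2t).
\]
Thus (a) for $\SD$ follows from Theorem \ref{th1}(a) on $U'$, applied to $t\mapsto Ah(t/A^2)$. Part (b) and the statement about $L^p$ and $L^q$ follow from (a) exactly as in \S\ref{Send}.

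Now take $U=\Sigma$, and let $X,Y$ be rearrangement invariant in the sense of \cite{BS}. Inclusions between such spaces are continuous, so $X\subset L^2\subset Y$ implies the estimate. Conversely, suppose the estimate holds. Then $\SD(C(\Sigma))\subset Y$. Given $F\in L^2$, let $F_1=F\one_{\{|F|>F^*(t_0)\}}$. By (a), $F_1^*\le(\SD f)^*$ for some $f\in C(\Sigma)$, so $F_1\in Y$. Since $F-F_1$ is bounded, $F\in Y$.

Next let $G$ be bounded and supported in a set of measure at most $t_0$. By (b), there is $g$ with $g^*=G^*$ such that
\[
c^2\|G\|_2\le\|\SD g\|_1\le C'\|\SD g\|_Y\le C''\|g\|_X=C''\|G\|_X .
\]
Cutting $\Sigma$ into finitely many sets of measure at most $t_0$, and truncating, we obtain $X\subset L^2$. \qed

\subsection{An application: Hardy spaces}
For $1\le p\le2$, the usual pairing identifies $(H^p)^*$ with the space of $G\in H^2(D)$ such that $|\lan FG|\le C\|F\|_{H^p}$ for all $F\in H^2(D)$. For irreducible tube type domains of higher rank, it is shown in \cite[\S4.5]{BG} that this space embeds in no $H^q$ with $q>2$. We can now determine its exact integrability. We also show that Smirnov's theorem on Cauchy integrals in the disc fails in a strong form. For $g\in L^1(\Sigma)$, write $S_Dg(z)=\int_\Sigma S_D(z,w)g(w)\,d\sigma(w)$, $z\in D$, where $S_D(z,w)$ is the Szeg\H o kernel.

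\begin{corollary}
Let $D$ be a bounded symmetric domain that is not a product of balls.
\begin{enumerate}
\item[(i)] For $1\le p\le2$, the smallest rearrangement invariant Banach function space on $\Sigma$ that contains $(H^p)^*$ is $L^2(\Sigma)$.
\item[(ii)] For $1\le p<2$, there is $g\in L^p(\Sigma)$ with
\[
\sup_{0<r<1}\int_\Sigma\log^+|S_Dg(rw)|\,d\sigma(w)=\infty .
\]
In particular, $S_Dg$ belongs to no $H^q(D)$ with $q>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $f\in C(\Sigma)$ and $F\in H^2$, then $|\lan F{\SD f}|=|\lan Ff|\le\|F\|_{H^p}\|f\|_\infty$. So $\SD(C(\Sigma))\subset(H^p)^*\subset L^2$. We saw above that a rearrangement invariant space containing $\SD(C(\Sigma))$ contains $L^2$. This gives (i).

For each $r<1$, the operator $g\mapsto S_Dg(r\,\cdot)$ has a bounded kernel. It is therefore continuous from $L^p(\Sigma)$ to the space $L^0(\Sigma)$ of measurable functions, with the topology of convergence in measure. If (ii) failed, these operators would be pointwise bounded in $L^0$, and hence equicontinuous by the Banach--Steinhaus theorem. Letting $r\to1$, we would get $\SD g_i\to0$ in measure whenever $g_i\in L^2$ and $\|g_i\|_p\to0$. This contradicts (b) for $h=s^{-1/2}\one_{(0,s)}$ as $s\to0$.
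\end{proof}

\end{document}
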